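\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,algorithm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Short Improving Sequences in Load Balancing on Related Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a load balancing game on uniformly related machines, weighted jobs choose among machines of different speeds, and each job pays the load of its machine divided by the speed. Every sequence of improving moves ends in a pure Nash equilibrium, but some sequences are exponentially long. On identical machines a short sequence exists from every state. Whether this remains true on related machines is an open question recorded by V\"ocking (2007). We answer it affirmatively. With $n$ jobs and $m$ machines, and for arbitrary weights and speeds, an equilibrium can be reached from every state by $\mathcal{O}(n^5m^2)$ strictly improving moves, and the sequence can be computed in strongly polynomial time. The result holds for all weighted singleton congestion games with increasing affine latencies in which every resource is available to every player.
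\end{abstract}

\section{Introduction}

Selfish load balancing is one of the basic models of algorithmic game theory \citep{KP99,V07}. Each player owns a job and places it on a machine, and all the jobs on a machine experience the same delay. The machines are \emph{uniformly related} if this delay is the total weight of the jobs divided by the speed of the machine. The same game describes unsplittable traffic on parallel links of different capacities.

Pure Nash equilibria of this game always exist, and a central authority can compute one by assigning the jobs greedily, from the heaviest to the lightest \citep{FKKMS02}. The players can also reach an equilibrium by themselves, since every sequence of improving moves is finite. However, such a sequence can be exponentially long, even on identical machines \citep{EKM07,FGLMR03}. It is therefore natural to ask whether a short sequence always exists. If it does not, then there are states from which selfish players cannot stabilize in reasonable time, however their moves are scheduled.

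On identical machines, $n$ moves suffice: let the heaviest dissatisfied job play a best response, and repeat \citep{EKM07,FGLMR03}. This works because the move of a light job never dissatisfies a heavier one. On related machines that property fails, and \citet{V07} records the existence of short improving sequences as an open question.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
machines & moves allowed & bound & reference\\
\midrule
identical & improving & $n$ & \citet{EKM07,FGLMR03}\\
related & not necessarily improving & $\mathcal{O}(nm^2)$ & \citet{FGLMR03}\\
related & improving & pseudo-polynomial & \citet{EKM07,BER16}\\
related & improving & $\mathcal{O}(n^5m^2)$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Number of moves sufficient to reach a pure Nash equilibrium from an arbitrary state without increasing the makespan, for $n$ jobs and $m$ machines.}
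\label{tab}
\end{table}

\medskip
\noindent{\bf Contributions.}
We settle the question (see Table~\ref{tab}). We give a scheduler that leads from any state to an exact pure Nash equilibrium in $\mathcal{O}(n^5m^2)$ moves, each of which strictly decreases the cost of the moving job. The bound does not depend on the weights or the speeds, and ties of any kind are allowed. Machines may also carry initial loads, so the result covers increasing affine latency functions.

The proof combines two measures of progress. The first says that, for every $j$, the $j$ lightest jobs are confined to a shrinking set of machines. They may leave this set for a while, but they are back before any heavier job moves. The second applies while these sets do not change. It says that every machine has a set of settled jobs, which can only be replaced by heavier ones. Whenever a move would violate the second property, the scheduler uses at most four improving moves to make progress on the first.

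\medskip
\noindent{\bf Related work.}
The convergence time of load balancing games was studied systematically by \citet{EKM07}. For related machines and general weights, their bounds depend on the magnitude of the weights. \citet{G04} analyzed randomly scheduled moves, also with bounds that depend on the weights. \citet{BER16} obtained further pseudo-polynomial and smoothed bounds, as well as polynomial bounds under other cost models, such as the one in which machines serve jobs in order of arrival. For unweighted jobs, every improving sequence has polynomial length \citep{IMNSS05}. To our knowledge, no polynomial bound was known for weighted jobs on related machines.

\citet{FGLMR03} convert any state on related machines into an equilibrium in time $\mathcal{O}(nm^2)$ without increasing the makespan, and \citet{GLMM04} give a polynomial algorithm of this kind for restricted identical machines. These algorithms may move a job against its interest. \citet{SV07} bound the number of steps needed to reach a \emph{jump-optimal} schedule, in which only the jobs that determine the makespan have to be satisfied.

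We use two known ideas. Giving priority to the heaviest job, and the observation that a best response towards a machine that is not slower keeps heavier jobs satisfied, come from \citet{EKM07} and \citet{FGLMR03}. Charging the repeated moves of a player to the events in which others make her worse off is used by \citet{FGIM24} for hedonic games on trees. There the number of such events can be exponential. Most of our work goes into keeping it polynomial.

\medskip
\noindent{\bf Organization.}
Section~\ref{sec:model} introduces the game and our terminology, and Section~\ref{sec:alg} describes the scheduler. Sections~\ref{sec:epochs} and~\ref{sec:phases} analyze the two measures of progress, and Section~\ref{sec:concl} lists open questions. The appendix verifies that all the moves of the scheduler are improving.

\section{Model}\label{sec:model}

There are $n$ jobs $1,\dots,n$, with weights $0<w_1\le\dots\le w_n$, and $m$ machines. Machine $e$ has a speed $s_e>0$ and an initial load $b_e\ge 0$. In the classical model $b_e=0$. We call job $i$ \emph{lighter} than job $j$, and $j$ \emph{heavier} than $i$, whenever $i<j$, even if $w_i=w_j$. For machines, \emph{slower} and \emph{faster} always refer to strict inequalities.

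\subsection{The dynamics}

A \emph{state} $\pi$ assigns a machine $\pi(j)$ to every job $j$. The \emph{load} of $e$, its \emph{cost}, its \emph{offer} to a job of weight $w$, and the \emph{best offer} are
\[
L_e=b_e+\sum_{j:\pi(j)=e}w_j,\qquad c_e=\frac{L_e}{s_e},\qquad o_e(w)=\frac{L_e+w}{s_e},\qquad o_*(w)=\min_e o_e(w).
\]
The move of $j$ to machine $y$, written $j\to y$, is \emph{improving} if $o_y(w_j)<c_{\pi(j)}$. A state is a (pure Nash) \emph{equilibrium} if it admits no improving move. Lighter jobs are more inclined towards slow machines: if $s_y\le s_x$ and $w\le w'$, then for all $A$ and $B$,
\begin{equation}\label{eq:sc}
\frac{A+w'}{s_y}<\frac{B+w'}{s_x}\quad\Longrightarrow\quad\frac{A+w}{s_y}<\frac{B+w}{s_x}.
\end{equation}

The next example shows that the jobs cannot be settled in order of weight.

\begin{example}
A machine of speed $2$ hosts two jobs, of weights $2$ and $3$. A machine of speed $1$ hosts a job of weight $4$, and another machine of speed $1$ is empty. Exactly one improving move is available in each of the next three steps. First the job of weight $2$ moves to the empty machine. Then the job of weight $4$ moves to the fast machine. Finally the job of weight $3$ moves to the machine just vacated.
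\end{example}

The \emph{base cost} $\beta(j)$ is the cost that $j$ would pay if all lighter jobs were removed from its machine. It depends only on the positions of the jobs $j,\dots,n$. Job $j$ is \emph{restless} if $o_*(w_j)<\beta(j)$.

A state with no restless job is an equilibrium. Indeed, if $q$ is the lightest job on $e$, then every job $j$ on $e$ satisfies $o_*(w_j)\ge o_*(w_q)\ge\beta(q)=c_e$.

\subsection{Types of jobs}

All the notions below refer to the current state. Let $\sigma(j)$ be the largest speed of a machine that hosts a job lighter than $j$, with $\sigma(1)=0$. Note that $\sigma(j)$ is non-decreasing in $j$.

\begin{define}
Job $j$ is \emph{free} if $s_{\pi(j)}<\sigma(j)$, and \emph{bound} otherwise. A \emph{leader} is a bound job that is the lightest on its machine. The \emph{guard} $t(j)$ of a free job $j$ is the lightest job on the machines of speed $\sigma(j)$, and $f(j)$ denotes the machine of $t(j)$.
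\end{define}

The guard of $j$ is a leader lighter than $j$. Every machine that hosts a bound job also hosts a leader.

The \emph{region} $P_j$ consists of the machines that host one of the jobs $1,\dots,j$, together with every machine slower than one of these. We set $P_0=\emptyset$. The machines in $P_{j-1}$ have speed at most $\sigma(j)$, and $j$ is a leader if and only if $\pi(j)\notin P_{j-1}$.

\begin{define}
Let $z$ be a job on machine $e$, and let $t<z$ be a leader on a faster machine $f$. We say that $t$ \emph{pins} $z$ if
\[
c_e\le c_f+\frac{w_z-w_t}{s_f},
\]
that is, if $z$ would not gain by taking the place of $t$. A free job is \emph{locked} if it is pinned by some leader or shares its machine with a lighter free job.
\end{define}

For a free job $z$, let $\beta^+(z)\ge\beta(z)$ be the cost that $z$ would pay if only the lighter \emph{free} jobs were removed from its machine. A job $z$ is \emph{ready} if it is restless, or if it is locked and $o_*(w_z)<\beta^+(z)$. For a ready job, the move to a machine with the best offer is improving.

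\section{The scheduler}\label{sec:alg}

Our main result is the following.

\begin{theorem}\label{thm:main}
From every state of a load balancing game with $n$ jobs and $m$ uniformly related machines, an equilibrium can be reached by $\mathcal{O}(n^5m^2)$ improving moves. Such a sequence can be computed in strongly polynomial time.
\end{theorem}

The sequence is produced by Algorithm~\ref{alg}. The algorithm keeps a stack of jobs, initially empty. A job is \emph{active} if it is lighter than every job in the stack. Only active jobs are pushed, so the top of the stack is its lightest job. One application of a rule is a \emph{step}, and a \emph{moment} is a point in time between steps.

Roughly speaking, a job is pushed when it moves to a machine that is too fast for its weight. It is popped when it, or a heavier job, becomes restless.

\begin{algorithm}[ht]
\caption{Scheduler for related machines}\label{alg}
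Apply the first applicable rule, and repeat until no rule applies. Ties are broken arbitrarily.
\begin{description}[leftmargin=2.2em,itemsep=2pt]
\item[R1.] If an active leader has an improving move to a slower machine, make this move. Otherwise, if $z$ is active and a leader $t<z$ with $w_t=w_z$ is on a faster machine than $z$, exchange the names of $t$ and $z$ (no job moves).
\item[R2.] If an active free job $u$ has an improving move to a machine of speed $\sigma(u)$ that hosts a job lighter than $u$, make this move.
\item[R3.] If the stack has top $v$ and some job $j\ge v$ is restless, pop $v$. If $v$ itself is restless, move it to a machine with the best offer.
\item[R4.] If some active job is ready, let $k$ be the heaviest one. Let $e=\pi(k)$, let $\gamma=o_*(w_k)$, and let $x$ be a machine with $o_x(w_k)=\gamma$. If $k$ is free, let $g=f(k)$. Push $k$ if $s_x\ge\sigma(k)$. Then make the moves of the first applicable case, in the order given. All conditions and symbols refer to the state before the step.
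\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item If $k$ is bound, or $k$ is free and $\gamma\le c_g$: \ $k\to x$.
\item If $e$ hosts a free job $u<k$: \ $u\to g$, \ $k\to x$, \ $t(u)\to e$, \ $u\to e$.
\item If a leader $t$ pins $k$: \ $k\to x$, \ $t\to e$.
\item If a leader $t$ on $e$ pins a job $z<k$ on a machine $d$, and would not pin it if $L_e$ were decreased by $w_k$:\\
if $z\to g$ is improving, then $z\to g$, \ $t\to d$, \ $k\to x$, \ $z\to e$;\\
otherwise $t\to g$, \ $k\to x$, \ $z\to e$, \ $t\to d$.
\item Otherwise: \ $k\to x$.
\end{enumerate}
\end{description}
\end{algorithm}

When R4 is applied, none of R1--R3 is applicable. This gives the following facts.
\begin{enumerate}[label=(F\arabic*),itemsep=1pt]
\item If $e$ hosts a leader, then $s_x\ge s_e$, because the move to $x$ is improving for that leader too.
\item If $z$ is active and $t<z$ is a leader on a faster machine, then $w_t<w_z$.
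\item Every active free job $u$ satisfies $c_{\pi(u)}\le c_{f(u)}+w_u/s_{f(u)}$.
\item No job heavier than $k$ is restless.
\end{enumerate}
In case (a), job $k$ is always pushed. For a bound job this follows from (F1). For a free job, (F2) gives $o_x(w_{t(k)})<\gamma\le c_g$, so $x$ is not slower than $g$, since R1 does not apply.

Whenever $k$ is pushed we have $s_x\ge\max\{\sigma(k),s_e\}$. If moreover $k$ is free, then $x\notin P_{k-1}$, since R2 does not apply.

\begin{lemma}\label{lem:valid}
Every move made by Algorithm~\ref{alg} is improving.
\end{lemma}

The proof is a direct computation and is given in the appendix. For the analysis, only the net effect of cases (b)--(d) matters. Job $k$ ends on $x$, a leader lighter than $k$ ends on a slower machine, and in case (d) job $z$ ends on the former machine of that leader.

If no rule applies, then no job is restless, so the state is an equilibrium. It remains to bound the number of steps.

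\section{Epochs}\label{sec:epochs}

In this section we bound the number of applications of R1, R2 and R4(a)--(d).

For a job $v$ in the stack, the superscript $\circ$ refers to the moment just before the step that pushed $v$. We write $a=\pi^\circ(v)$, and we let $x$ and $\gamma=o^\circ_x(w_v)=o^\circ_*(w_v)$ be as in that step. After that step, none of the jobs $v,\dots,n$ moves until $v$ is popped.

\begin{lemma}\label{lem:stack}
Let $v$ be a job in the stack.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item Every job $j\ge v$ satisfies $\beta(j)\le o_*^\circ(w_j)$.
\item Suppose that $o_y(w)<o^\circ_*(w)$ for some $w\ge w_v$. Then $o_y(w_v)<\gamma$, and the total weight on $y$ of the jobs lighter than $v$ is smaller than it was before the push.
\item When $v$ is popped, it ends on a machine of $P^\circ_{v-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\beta(v)\le\gamma$. For $j>v$ the base cost has not changed, and (F4) applies.

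(ii) Since $o_y(w)<o_y^\circ(w)$, machine $y$ has lost $v$ or a lighter job. Hence $y=a$ or $y\in P^\circ_{v-1}$, and in both cases $s_y\le s_x$. From $o_y(w)<o_x^\circ(w)$ and \eqref{eq:sc} we get $o_y(w_v)<\gamma$. If the weight of the lighter jobs on $y$ had not decreased, we would have $y=a$ and $o_y(w_v)\ge c_a^\circ>\gamma$, a contradiction.

(iii) If $v$ is restless, then (i) and (ii) show that its destination hosted a lighter job before the push. Otherwise some job $j>v$ is restless, and (i) and (ii) give a machine $y$ with $\beta(v)\le o_y(w_v)<\gamma$. The inequality $\beta(v)<\gamma$ means that $x$ hosted a lighter job before the push, and $v$ stays on $x$.
\end{proof}

A step is \emph{shrinking} if it applies R1 or one of R4(b)--(d), or if it pops a job that was a leader just before it was pushed.

\begin{lemma}\label{lem:region}
For every $j$, the region $P_j$, observed at the moments when $j$ is active, never gains a machine. There are at most $nm$ shrinking steps.
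\end{lemma}

\begin{proof}
We prove the first claim by induction on time. Consider a step before and after which $j$ is active. By inspection of the rules, every job $i\le j$ ends on a machine that belonged to $P_i\subseteq P_j$ before the step. Hence $P_j$ gains no machine.

Now consider a step after which $j$ becomes active again. It pops a job $v\le j$, and $j$ was last active just before $v$ was pushed. The jobs $v+1,\dots,j$ have not moved since then. The jobs lighter than $v$ are on machines of $P^\circ_{v-1}$ by induction, and so is $v$ by Lemma~\ref{lem:stack}(iii). Thus $P_j\subseteq P_j^\circ$.

In R1 and R4(b)--(d), a leader $t$ ends on a slower machine and remains active. Its former machine was not in $P_{t-1}$, so this machine leaves $P_t$. When a former leader $v$ is popped, we have $P_v\subseteq P^\circ_{v-1}\subsetneq P^\circ_v$. So every shrinking step removes a machine from one of the $n$ regions.
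\end{proof}

In particular, $\sigma(j)$ never increases over the moments when $j$ is active. At these moments, a bound job that has kept its machine is still bound, and a leader that has kept its machine is still a leader.

An \emph{epoch} is a maximal sequence of consecutive steps none of which is shrinking.

\begin{lemma}\label{lem:epoch}
An epoch contains at most $n$ applications of R4(a) and at most $n$ applications of R2.
\end{lemma}

\begin{proof}
We claim that a job pushed by R4(a) is not popped in the same epoch. Suppose otherwise, and consider the first such pop, of a job $v$. Since this pop is not shrinking, $v$ was not a leader.

No application of R4(a) lies between the push and the pop of $v$, because its job would have been popped earlier. Within an epoch, an active bound job can move only by R4(a). Hence the jobs lighter than $v$ that were bound before the push have not moved.

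At the pop, some job $j\ge v$ is restless. By Lemma~\ref{lem:stack}, there is a machine $y$ with $o_y(w_v)<\gamma$ that has lost a job lighter than $v$. That job was free, so $s_y<\sigma^\circ(v)$. We distinguish two cases.
\begin{itemize}[itemsep=1pt]
\item Job $v$ was free. Let $t$ be its guard at the time of the push, on the machine $g$ of speed $\sigma^\circ(v)$. The jobs lighter than $v$ on $g$ were bound, so $g$ has lost no job. Thus $o_y(w_t)<\gamma\le c_g^\circ\le c_g$.
\item Job $v$ was bound, and hence restless. Let $t<v$ be the leader on $a$, and let $A$ be $b_a$ plus the weight of the jobs on $a$ that are heavier than $v$. We have $s_y<s_a$ and $o_y(w_v)<\gamma<(A+w_v)/s_a$. By \eqref{eq:sc}, $o_y(w_t)<(A+w_t)/s_a\le c_a$.
\end{itemize}
In both cases the active leader $t$ has an improving move to a slower machine. So R1 is applied instead of R3, and the claim follows.

Consequently, the jobs pushed by R4(a) in an epoch are distinct. A job moved by R2 becomes bound. In the same epoch it can move again only by R4(a), after which it stays in the stack. So the jobs moved by R2 are distinct as well.
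\end{proof}

\section{Phases}\label{sec:phases}

We now count the remaining steps. A step is \emph{ordinary} if it applies R4(e), or if it pops a job and all earlier steps from the push of that job onwards are ordinary. A \emph{phase} is a maximal sequence of consecutive ordinary steps. We fix a phase and show that it contains $\mathcal{O}(n^2m)$ moves.

\subsection{Departures and arrivals}

A job is \emph{mobile} if it is active and free when the phase begins. The jobs that are in the stack at that time stay there, and R4(e) moves only free jobs. So only mobile jobs move during the phase. In particular, the initially active leaders stay in place. From now on ``leader'' means one of them, and $\sigma(u)$, $t(u)$ and $f(u)$ denote the values at the beginning of the phase.

A job $v$ pushed during the phase is a \emph{traveller} until it is popped. It sits on a machine outside $P^\circ_{v-1}$, so $\beta(v)=\gamma$. By Lemma~\ref{lem:stack}, it is restless when it is popped, and it then moves to a machine that has lost a lighter mobile job. That machine is slower than $\sigma(v)$. It follows by induction that whenever a mobile job $u$ is active, it is free and $\sigma(u)$, $t(u)$ and $f(u)$ have their initial values.

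We regard a traveller as being on no machine. Let $S_e$ be the set of mobile jobs on $e$ under this convention, and let $\bar c_e$ be the corresponding cost of $e$. In this section, pinning is evaluated with the costs $\bar c$, while offers keep their true values. If $j$ is active, then by Lemma~\ref{lem:region} no traveller sits on a machine of $P_j$. So for active jobs this notion of pinning is the one used by the algorithm. Likewise, no other traveller sits on the machine to which a popped job moves.

The phase is thus a sequence of \emph{departures} and \emph{arrivals}. A job departs in a step R4(e). It arrives in the same step if it is not pushed, and otherwise when it is popped. A departure of $u$ from $e$ has the following properties.
\begin{enumerate}[label=(D\arabic*),itemsep=1pt]
\item Job $u$ is the lightest job of $S_e$ and is not pinned, since cases (b) and (c) do not apply. Hence $u$ is restless.
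\item Afterwards $\bar c_e\le\bar c_{f(u)}$, by (F3). So $t(u)$ pins every job left in $S_e$.
\item The cost of $u$ just after its next arrival is smaller than its cost just before the departure.
\item If a leader on $e$ pins a job $z<u$ before the step, then it still does after the step. Indeed, case (d) does not apply, and by (F1) job $u$ does not move to the machine of $z$.
\end{enumerate}

\subsection{Replacements}

A departure of $u$ from $e$ is a \emph{replacement} if $S_e$ contains a job that arrived during the current stay of $u$ on $e$. Otherwise it is \emph{plain}. The \emph{floor} $F_e$ is the value of $S_e$ just after the latest replacement at $e$. It is empty if there has been none in the phase. The next lemma is the core of the argument.

\begin{lemma}\label{lem:floor}
Throughout the phase, the following holds for every machine $e$.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
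\item Every departure of a job of $F_e$ is a replacement. Hence $F_e\subseteq S_e$.
\item If $S_e=F_e\neq\emptyset$, then the lightest job of $F_e$ is pinned.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on time. If a job of $F_e$ departs, then $S_e\ne F_e$ by (ii) and (D1). The jobs of $S_e\setminus F_e$ arrived after $F_e$ was set, so the departure is a replacement. This proves (i).

The condition $S_e=F_e\ne\emptyset$ can start to hold only through a departure from $e$, and then (D2) gives (ii). While the condition persists, $\bar c_e$ is constant. Let $z$ be the lightest job of $F_e$, pinned by a leader $t$ on a machine $f$. The pin can be lost only when some job $k$ departs from $f$. If $z<k$, it is preserved by (D4). So assume that $z>k$. We claim that just before this step
\begin{equation}\label{eq:cert}
\bar c_e\le o_*(w_z).
\end{equation}

If $z$ is active, then it is locked, and it is not ready because it is heavier than $k$. Since $\beta^+(z)=\bar c_e$, inequality \eqref{eq:cert} follows.

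If $z$ is not active, let $v$ be the heaviest traveller lighter than $z$. Just before $v$ was pushed, $z$ was active and not ready. No job heavier than $v$ has moved since then. Thus the value of $\beta^+(z)$ at that moment equals the present value of $\bar c_e$.

We show that $z$ was locked at that moment. This is clear if $S_e$ contained a lighter job. Otherwise $S_e$ was the same set as now. In that case no replacement at $e$ has occurred since. Indeed, the latest one would be the departure of a job that arrived after the push, and it would leave behind exactly the present set $S_e$, all of whose jobs were there before the push. Such a departure is plain. So $S_e=F_e$ held already, and $z$ was pinned by induction.

Since $z$ was locked and not ready, we get $\bar c_e\le o^\circ_*(w_z)$. If we now had $o_*(w_z)<o_*^\circ(w_z)$, then Lemma~\ref{lem:stack}(ii) would make the traveller $v$ restless, and R3 would take precedence over R4. This proves \eqref{eq:cert}.

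Let $y$ be the machine to which $k$ moves. We have $s_y\ge s_f$ by (F1), and $o_y(w_k)<\beta(k)\le(L_f-w_t)/s_f$ by (D1). Therefore
\[
\bar c_e\le o_y(w_z)=o_y(w_k)+\frac{w_z-w_k}{s_y}<\frac{L_f-w_k}{s_f}+\frac{w_z-w_t}{s_f}.
\]
So $t$ still pins $z$ after the departure of $k$.
\end{proof}

\begin{cor}\label{cor:repl}
The total weight of each floor never decreases, and the phase contains at most $n(n+1)/2$ replacements.
\end{cor}

\begin{proof}
Consider a replacement in which $u$ departs from $e$. By Lemma~\ref{lem:floor} and (D1), we have $S_e\supsetneq F_e$, and the new floor is $S_e$ minus its lightest job $u$. If $u\in F_e$, the floor loses $u$ and gains at least one heavier job. If $u\notin F_e$, it loses nothing and gains a job that arrived during the stay of $u$.

In both cases the weight of the floor does not decrease, and $\sum_{j\in F_e}j$ strictly increases. The floors are disjoint, so $\sum_e\sum_{j\in F_e}j\le n(n+1)/2$.
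\end{proof}

\subsection{Plain departures}

We charge the plain departures of a job to its replacements.

\begin{lemma}\label{lem:return}
Suppose that $u$ departs from $e$ and later arrives at $e$ in the same phase. Then one of its departures strictly between these two events is a replacement.
\end{lemma}

\begin{proof}
Let $I$ be the period from just after the departure to just before the next arrival of $u$ at $e$. Suppose that all the departures of $u$ in $I$ are plain. Let $t=t(u)$ and $f=f(u)$.

\smallskip
\emph{The cost $\bar c_e$ is smaller at the end of $I$ than at its beginning.}
Consider a stay of $u$ on a machine $d$ within $I$. No job that was present when $u$ arrived departs during this stay. Such a departure would be a replacement and would put $u$ in $F_d$, so by Lemma~\ref{lem:floor}(i) the departure of $u$ would not be plain. Hence $\bar c_d$ never falls below its value just after the arrival of $u$, and it has this value again when $u$ departs. By (D3), the cost of $u$ after returning to $e$ is smaller than its cost before leaving $e$, which gives the claim.

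\smallskip
\emph{No job departs from $f$ during $I$.}
A job $k$ departing from $f$ is free, so $\sigma(k)>s_f=\sigma(u)$ and hence $k>u$. Thus $u$ is active at that moment and is staying on some machine $d$. Take the last departure from $f$ during this stay.

Suppose that $t$ does not pin $u$ just before it. Then $\bar c_d>\bar c_f$. Since $w_u\le w_k$, the move $u\to f$ is improving after the step. So the next step applies R1 or R2, and the phase ends before $u$ leaves $d$, a contradiction.

Hence $t$ pins $u$ before the step, and by (D4) also after it. From then until $u$ departs, $\bar c_f$ does not decrease. When $u$ departs, $\bar c_d$ has its smallest value of the stay. So $u$ is pinned when it departs, contradicting (D1).

\smallskip
\emph{The cost $\bar c_e$ never falls below its value at the beginning of $I$.}
Let $S$ be the value of $S_e$ at the beginning of $I$. By (D2) and the previous claim, $t$ pins every job of $S$ at each moment of $I$ at which $S_e=S$. By (D1), no job departs from $e$ at such a moment.

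Consider the first departure from $e$ in $I$ that is a replacement or the departure of a job of $S$. Until it occurs, or throughout $I$ if there is none, we have $S_e\supseteq S$. When it occurs we have $S_e\supsetneq S$. It is therefore a replacement in either case, and it removes the lightest job from a strict superset of $S$. So the new floor weighs at least as much as $S$. By Lemma~\ref{lem:floor}(i) and Corollary~\ref{cor:repl}, so does $S_e$ for the rest of the phase.

\smallskip
The first and third claims contradict each other.
\end{proof}

\begin{cor}\label{cor:phase}
A phase contains at most $mn(n+3)$ steps, each consisting of one move.
\end{cor}

\begin{proof}
Split the departures of each job into runs, starting a new run at its first departure and at each of its replacements. By Corollary~\ref{cor:repl}, there are at most $n+n(n+1)/2$ runs in total. By Lemma~\ref{lem:return}, the departures in a run are from distinct machines. So there are at most $mn(n+3)/2$ departures, and each is followed by at most one pop.
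\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a step \emph{major} if it is shrinking or applies R2 or R4(a). By Lemmas~\ref{lem:region} and~\ref{lem:epoch}, there are at most $nm+2n(nm+1)$ major steps.

A step that is neither major nor ordinary pops a job that was already in the stack just after the latest major step. Indeed, a job pushed later was pushed by R4(e), and by induction all the steps from its push to its pop are ordinary. Hence at most $n$ such steps follow each major step, and there are $\mathcal{O}(n^3m)$ non-ordinary steps. Each of them makes at most four moves.

Consequently there are $\mathcal{O}(n^3m)$ phases, and by Corollary~\ref{cor:phase} the algorithm stops after $\mathcal{O}(n^5m^2)$ steps and moves. The moves are improving by Lemma~\ref{lem:valid}, and the final state is an equilibrium. Each step takes $\mathcal{O}(n^2+nm)$ arithmetic operations and comparisons, on numbers of polynomial size.
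\end{proof}

\section{Conclusion and future work}\label{sec:concl}

We have shown that on uniformly related machines every state is polynomially many improving moves away from an equilibrium. Since an improving move never increases the makespan, the guarantee of \citet{FGLMR03} can be obtained in polynomial time without moving any job against its interest.

We have not tried to optimize the degree of the polynomial, and the worst-case length of a shortest improving sequence remains to be determined.

Some moves of Algorithm~\ref{alg} are not best responses, notably the temporary moves in cases (b) and (d). We do not know whether a polynomial sequence consisting only of best responses always exists. It would also be interesting to decide whether a simple rule, such as always moving the heaviest dissatisfied job or a random one, converges in polynomial time.

\appendix
\section{Appendix}

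\subsection*{Proof of Lemma~\ref{lem:valid}}

\begin{proof}
The claim is immediate for R1--R3 and for cases (a) and (e) of R4. Consider cases (b)--(d). All costs below refer to the state before the step. Job $k$ is free and ready, and case (a) does not apply. Together with (F3), this gives
\begin{equation}\label{eq:app}
s_e<s_g,\qquad c_g<\gamma<\beta^+(k)\le c_e\le c_g+\frac{w_k}{s_g}.
\end{equation}
In particular $x\neq g$.

\medskip
\noindent\emph{Case (b).} Let $t=t(u)$ and $f=f(u)$. The move $u\to g$ is improving because
\[
c_e\ge\beta^+(k)+\frac{w_u}{s_e}>c_g+\frac{w_u}{s_g}.
\]
Job $k$ then still pays at least $\beta^+(k)>\gamma$, so $k\to x$ is improving. Next, $t$ pays at least $c_f$. By (F3) for $u$ and $s_e<s_f$, machine $e$ offers it
\[
c_e-\frac{w_u+w_k-w_t}{s_e}\le c_e-\frac{w_u}{s_e}<c_f .
\]
Finally, by \eqref{eq:app} and (F2), machine $e$ offers $u$
\[
c_e-\frac{w_k-w_t}{s_e}\le c_g+\frac{w_t}{s_g}<c_g+\frac{w_u}{s_g},
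\]
and the right-hand side is what $u$ pays on $g$.

\medskip
\noindent\emph{Case (c).} The move $k\to x$ is improving by \eqref{eq:app}. Let $f$ be the machine of $t$. We have $s_e<s_f$, and $w_t<w_k$ by (F2). Since $t$ pins $k$, machine $e$ then offers $t$
\[
c_e-\frac{w_k-w_t}{s_e}<c_e-\frac{w_k-w_t}{s_f}\le c_f .
\]

\medskip
\noindent\emph{Case (d).} Cases (b) and (c) do not apply, so $k$ is not locked. Hence $k$ is restless and
\[
\gamma<\beta(k)\le c_e-\frac{w_t}{s_e}.
\]
By (F1) we have $s_d<s_e\le s_x$, so the machines $d$, $e$, $g$ and $x$ are distinct. Thus, in both sequences, $k\to x$ is improving even after $t$ has left $e$. By (F2) we have $w_t<w_z$. Let
\[
h=c_d-\frac{w_z-w_t}{s_d},\qquad h'=c_e+\frac{w_z-w_t-w_k}{s_e}.
\]
Here $h$ is the offer of $d$ to $t$ once $z$ has left $d$, and $h'$ is the offer of $e$ to $z$ once $t$ and $k$ have left $e$. The condition of case (d) reads
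\[
h'<c_d\le c_e+\frac{w_z-w_t}{s_e}.
\]

Suppose first that $z\to g$ is improving. The upper bound on $c_d$ and $s_d<s_e$ give $h<c_e$, so $t\to d$ is improving. By \eqref{eq:app},
\[
h'<c_g+\frac{w_k}{s_g}-\frac{w_k-w_z}{s_e}\le c_g+\frac{w_z}{s_g},
\]
so the final move of $z$ from $g$ to $e$ is improving.

Suppose now that $c_d\le c_g+w_z/s_g$. We have $c_e>\gamma+w_t/s_e>c_g+w_t/s_g$, so $t\to g$ is improving. The move $z\to e$ is improving because $h'<c_d$. Finally, since $s_d<s_g$,
\[
h\le c_g+\frac{w_z}{s_g}-\frac{w_z-w_t}{s_d}<c_g+\frac{w_t}{s_g},
\]
so the move of $t$ from $g$ to $d$ is improving.
\end{proof}

\end{document}
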